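\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\os}{\overline{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\med}{med}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
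\newtheorem{example}{Example}[section]

\title{Minimax and adaptive rates for the density of\\ $\tau$-mixing sequences in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marginal density of a stationary sequence in $\R^d$ is estimated under the condition $\tau(k)=O(k^{-a})$ on its $\tau$-mixing coefficients. We construct a fully data-driven estimator which, when $a\ge2$, attains the rate of the independent case for the integrated quadratic risk, without logarithmic loss, on every anisotropic Sobolev class and in every linear frame. We prove that no estimator has this property when $a<2$. Earlier adaptive results required $a>6$ in dimension one, and faster than polynomial decay in higher dimension. We also determine, for every $a>0$ and every class, the best exponent available to an adaptive estimator and the minimax exponent for known regularity. The two can differ, so that adaptation has a polynomial cost. Both depend on the anisotropy through the smallest regularity index, and not only through the harmonic mean. The main tool bounds the low frequencies of the difference of two probability measures by their Kantorovich distance, without the usual Lipschitz constant of the kernel.
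\end{abstract}

\section{Introduction}

For independent observations, adaptive estimation of a multivariate density under the $L^2$-loss is well understood. The minimax rates on anisotropic classes go back to Hasminskii and Ibragimov (1990) \cite{HI90}. They are attained adaptively by Goldenshluger and Lepski (2011) \cite{GL11} and by Comte and Lacour (2013) \cite{CL13}. Ammous, Dedecker and Duval (2023) \cite{ADD} showed that thresholding the empirical characteristic function also adapts, up to a logarithm, to an unknown linear change of coordinates. They call this directional adaptivity.

For dependent observations, most results concern $\beta$-mixing or $\alpha$-mixing sequences. With known regularity, summable $\beta$-mixing coefficients give the rate of the independent case (Viennet (1997) \cite{V97}). The adaptive procedures of Tribouley and Viennet (1998) \cite{TV98}, Comte and Merlev\`ede (2002) \cite{CM02} and Lerasle \cite{L09,L11} ask for a faster decay. It is pointed out in \cite{ADD} that this gap has no known explanation.

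Many simple processes are not mixing in either sense, for instance autoregressions with discrete innovations (Andrews (1984) \cite{A84}). The $\tau$-mixing coefficients of Dedecker and Prieur (2005) \cite{DP05} replace total variation by the Kantorovich distance. They can be bounded for linear processes, iterated random functions and many dynamical systems (see \cite{book}). Density estimation is much less developed in this framework. In dimension one, the results of \cite{DP05} give the usual rate for a bounded density of known regularity if $\tau(k)=O(k^{-a})$ with $a>2$. Lerasle \cite{L09,L11} obtains adaptive wavelet estimators for $a>6$. Related notions of weak dependence are treated, also for $d=1$, by Gannaz and Wintenberger (2010) \cite{GW10} and Bertin and Klutchnikoff (2017) \cite{BK17}. In $\R^d$, the adaptive result of \cite{ADD} assumes geometric or subexponential decay and loses at least a factor $(\log n)^2$ in its variance term. We know of no lower bound specific to $\tau$-mixing.

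The difficulty is that $\tau$-mixing controls Lipschitz functions, whereas a density estimator is built from functions whose Lipschitz constant grows polynomially with $n$. This paper determines how much of that loss is real. Our results are the following.

\begin{enumerate}
\item One estimator, which uses no information on the density or on the dependence, satisfies an oracle inequality without logarithmic loss in its main terms (Theorem \ref{thm:oracle}). It attains the rate of the independent case on all directional Sobolev classes if $a\ge2$, whatever the dimension.
\item The value $2$ cannot be lowered (Corollary \ref{cor:two}). More precisely, we find the best exponent that an adaptive estimator can achieve, for every $a>0$ and every class (Theorems \ref{thm:up} and \ref{thm:low}).
\item We find the minimax exponent for known regularity, again for every $a>0$ and every class (Theorem \ref{thm:minimax}). The rate of the independent case holds as soon as $a$ exceeds a threshold lying in $[1,3/2)$. Under $\tau$-mixing, the gap between known and unknown regularity is therefore genuine.
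\end{enumerate}

Several ingredients come from earlier work. The selection rule is a median-of-means comparison, in the line of Lerasle and Oliveira (2011) \cite{LO11}, Lugosi and Mendelson (2020) \cite{LM20} and Lecu\'e and Lerasle (2020) \cite{LL20}. Medians of means are applied to mixing data in \cite{LO11}, and to $\alpha$-mixing data by Lovas and Tukora (2026) \cite{LT26}. The dyadic martingale decomposition is of the type used by McLeish (1975) \cite{M75} and Peligrad and Utev (2005) \cite{PU05}. Comparing a function with its Lipschitz envelope is the duality of Wasserstein robust optimization (Blanchet and Murthy (2019) \cite{BM19}). The new ingredient for the upper bounds is an estimate of this envelope for band-limited functions (Lemmas \ref{lem:env} and \ref{lem:transport}).

Section \ref{sec:adapt} presents the estimator, the oracle inequality and the adaptive rates. Section \ref{sec:minimax} deals with known regularity. Section \ref{sec:proofs} contains the proofs.

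\paragraph{Notations}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and $\|\cdot\|_p$ for that of $L^p(\R^d)$. The symbol $|\cdot|$ denotes the Euclidean norm, the operator norm or the Lebesgue measure. For a finite measure $\mu$ we set $\mu g=\int g\,\dd\mu$ and $\Fo\mu(u)=\int e^{i\langle u,x\rangle}\mu(\dd x)$. If $B\subset\R^d$ is bounded and symmetric, $\Pi_B\mu$ is the function with Fourier transform $\one_B\Fo\mu$. The same notation is used for functions. The Kantorovich distance $W(\mu,\mu')$ is the infimum of $\E|Z-Z'|$ over all couplings of $\mu$ and $\mu'$.

For a symmetric matrix $M\ge\mathrm{Id}$, we let $\mathcal E_M$ be the image of the unit ball by $M$, and we set $D_M=\det M$ and $\Pi_M=\Pi_{\mathcal E_M}$.

\section{Directional adaptive procedure: $\tau$-mixing sequences}\label{sec:adapt}

We observe $X_1,\dots,X_n$ from a strictly stationary sequence $(X_i)_{i\in\mathbb Z}$ of integrable random vectors in $\R^d$. Their common law is $P$, with density $f\in L^2(\R^d)$. Let $\G_k=\sigma(X_i,\,i\le k)$.

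\begin{definition}[\cite{DP05}]
Let $\G$ be a $\sigma$-algebra and $Z$ an integrable variable in $(\R^d)^\ell$. Then $\tau(\G,Z)$ is the expectation of the Kantorovich distance, for the cost $\sum_{i\le\ell}|z_i-z_i'|$, between the conditional law of $Z$ given $\G$ and the law of $Z$. For $k\ge1$,
\[
\tau(k)=\sup_{\ell\ge1}\frac1\ell\ \sup_{k\le i_1<\dots<i_\ell}\tau\big(\G_0,(X_{i_1},\dots,X_{i_\ell})\big).
\]
\end{definition}

\subsection{Adaptive estimator}

Let $\Mc_n$ be the finite set of symmetric matrices $M\ge\mathrm{Id}$ with integer entries and $D_M\le(2d+1)^dn$. Let $N=\lfloor n/2\rfloor$, and let $\hat P$ be the empirical measure of $X_1,\dots,X_N$. For $M\in\Mc_n$, define $\tilde f_M$ as the projection of $\Pi_M\hat P$ on the ball of $L^2(\R^d)$ with center $0$ and radius $\sqrt{\log n}$.

The second half of the sample is used to choose $M$. Let $K$ be the smallest odd integer larger than $75d^2\log n$, and let $\ell=\lfloor N/(2K)\rfloor$. For $1\le b\le K$, let $P_b$ be the empirical measure of the block
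\[
\big(X_i:\ N+(2b-1)\ell<i\le N+2b\ell\big).
\]
For $M,M'\in\Mc_n$ we set
\[
\Gamma(M,M')=\|\tilde f_M\|^2-\|\tilde f_{M'}\|^2-2\med_{1\le b\le K}P_b(\tilde f_M-\tilde f_{M'})+\frac{D_M-D_{M'}}n .
\]
The estimator is
\begin{equation}\label{eq:est}
\hat f_n=\tilde f_{\hat M},\qquad \hat M\in\operatorname*{argmin}_{M\in\Mc_n}\ \max_{M'\in\Mc_n}\Gamma(M,M'),
\end{equation}
with $\hat f_n=0$ if $\ell=0$. It depends on nothing but $n$, $d$ and the data.

The decay of $\tau(k)$ that we need depends on how much $f$ can concentrate. Given $R\ge1$, we say that $(\mathrm H_\eta)$ holds if one of the following is true:
\begin{itemize}
\item[(i)] $\|f\|_p\le R$ for some $p\in[2,\infty]$, and $\eta=1-1/p$;
\item[(ii)] $\int|\Fo f(u)|^2(1+|u|)^{2s}\dd u\le R^2$ for some $s>0$, $s\neq1/2$, and $\eta=\min(1,s+1/2)$.
\end{itemize}
In both cases $\|f\|\le R$. We put $a(\eta)=(1+\eta)/(2\eta)$. Thus $a(\eta)=1$ for a bounded density, and $a(\eta)\le3/2$ in all cases. Let $\mathcal B$ be the set of symmetric convex bodies containing the unit ball.

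\begin{theorem}\label{thm:oracle}
Assume $(\mathrm H_\eta)$, and that $\tau(k)\le Tk^{-a}$ for all $k\ge1$, with $a>a(\eta)$. There are constants $C$ and $n_0$, depending only on $d,R,T,a$ and on $p$ or $s$, such that for $n\ge n_0$
\begin{equation}\label{eq:oracle}
\E\|\hat f_n-f\|^2\le\inf_{B\in\mathcal B}\Big(5\|f-\Pi_Bf\|^2+C\frac{|B|}n\Big)+C(\log n)^C\Big(\frac1n+\frac1{n^{a-a(\eta)}}\Big).
\end{equation}
Moreover, there is an event $G_n$ with $\PP(G_n^c)\le n^{-1}+C(\log n)^an^{a(\eta)-a}$ such that $\E[\|\hat f_n-f\|^2\one_{G_n}]$ satisfies \eqref{eq:oracle} without the term $n^{-(a-a(\eta))}$.
\end{theorem}

The infimum covers the sets $A([-m,m])$ considered in \cite{ADD}, provided they contain the unit ball. The dimension plays no role in the condition on $a$, and no assumption is made on the law of $(X_0,X_k)$, which may be singular. The set $\Mc_n$ has polynomial size in $n$, but we make no claim of numerical efficiency.

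\subsection{Rates of convergence on general anisotropic Sobolev classes}

For an invertible matrix $A$, a vector $\bs\in(0,\infty)^d$ and $L>0$, let $\Sob(A,\bs,L)$ be the class of \cite{ADD}, made of the densities such that
\[
\sum_{j=1}^d\int|\Fo f(Au)|^2(1+|u_j|)^{2s_j}\dd u\le L .
\]
For $a,T>0$, let $\Pc=\Pc(A,\bs,L;a,T)$ be the set of laws of stationary sequences with $f\in\Sob(A,\bs,L)$ and $\tau(k)\le Tk^{-a}$ for all $k\ge1$. Define
\begin{equation}\label{eq:par}
\frac1{\os}=\sum_{j=1}^d\frac1{s_j},\qquad s_*=\min_js_j,\qquad\gamma=\frac{2\os}{2\os+1},\qquad a_1=\max\Big(1,\ \frac12+\frac1{1+2s_*}\Big).
\end{equation}
For independent data, the minimax quadratic risk on $\Sob(A,\bs,L)$ is of order $n^{-\gamma}$.

\begin{theorem}\label{thm:up}
For every class $\Pc$ and every $\eps>0$, the estimator \eqref{eq:est} satisfies
\[
\sup_{\Pc}\E\|\hat f_n-f\|^2=O\big(n^{-\gamma}+n^{-(a-a_1)_++\eps}\big).
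\]
In particular its risk is $O(n^{-\gamma})$ as soon as $a>a_1+\gamma$.
\end{theorem}

The second term cannot be avoided. Say that a sequence of estimators $(\check f_n)$ is \emph{adaptive for independent data} if, for all $A,\bs,L$ and $\eps>0$, its maximal quadratic risk over i.i.d.\ samples with density in $\Sob(A,\bs,L)$ is $O(n^{-\gamma+\eps})$. This is a weak requirement, since it tolerates any logarithmic loss. The estimator \eqref{eq:est} satisfies it.

\begin{theorem}\label{thm:low}
Let $(\check f_n)$ be adaptive for independent data. For every class $\Pc$ and every $\eps\in(0,1)$, there is $c>0$ such that, for $n$ large enough,
\[
\sup_{\Pc}\PP\big(\|\check f_n-f\|\ge n^{-\eps}\big)\ge c\min\big(1,n^{a_1-a-\eps}\big).
\]
Consequently $\sup_{\Pc}\E\|\check f_n-f\|^2\ge c\,n^{-(a-a_1)_+-3\eps}$.
\end{theorem}

Hence, among estimators that are adaptive for independent data, the best exponent of the quadratic risk on $\Pc$ is
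\[
\min\big(\gamma,\ (a-a_1)_+\big),
\]
and \eqref{eq:est} attains it on all classes at once.

\begin{corollary}\label{cor:two}
Let $d\ge1$ and $a,T>0$. There exists a sequence of estimators with quadratic risk $O(n^{-\gamma})$ on $\Pc(A,\bs,L;a,T)$ for all $(A,\bs,L)$ if and only if $a\ge2$.
\end{corollary}

The obstruction for $a<2$ can be described as follows, for a smooth $f$. Take a slab of thickness slightly larger than $n^{-1/2}$, and compress its mass into a much thinner slab. The Kantorovich cost is about $1/n$. The resulting density is rough, far from $f$ in $L^2$, and can be learned from $n$ observations. A sequence with marginal $f$ and $\tau(k)\le Tk^{-a}$ can imitate an i.i.d.\ sample from such a density during $n$ steps, with probability about $n^{1-a}$. On that event an adaptive estimator has to follow the data.

\begin{remark}
For rates in probability, the threshold is $a_1$ rather than $a_1+\gamma$. If $a>a_1$, the last part of Theorem \ref{thm:oracle} shows that $n^{\gamma}\|\hat f_n-f\|^2$ is bounded in probability, uniformly on $\Pc$. If $a<a_1$, Theorem \ref{thm:low} shows that an estimator which is adaptive for independent data has no polynomial rate on $\Pc$, even in probability.
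\end{remark}

\begin{example}
Let $X_i=\sum_{j\ge0}c_j\xi_{i-j}$, with matrices $c_j$ and i.i.d.\ integrable innovations $\xi_j$, possibly discrete. Replacing the past innovations by independent copies gives $\tau(k)\le2\E|\xi_0|\sum_{j\ge k}|c_j|$. If $|c_j|=O(j^{-3})$ and the marginal density belongs to some $\Sob(A,\bs,L)$, the risk of $\hat f_n$ is therefore $O(n^{-\gamma})$.
\end{example}

\section{Minimax rates for known regularity}\label{sec:minimax}

We now allow the estimator to depend on the class $\Pc$. Define
\begin{equation}\label{eq:rho}
\kappa=\frac{s_*}{\os}\min\Big(1,\os+\frac12\Big),\qquad
\frac1\rho=\max\Big\{\frac2\gamma,\ \ \frac1\gamma\Big(1+\frac1a\Big)+\frac1{s_*}\Big(\frac1a-\kappa\Big)_+\Big\}.
\end{equation}
The number $\kappa$ acts as a dimension. It equals $d$ for an isotropic class with $\os\ge1/2$, and it is always larger than $1/2$. One has $\rho=\gamma/2$ if and only if $a\ge a_0$, where
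\[
a_0=\max\Big(1,\frac{1+\kappa}{2\kappa}\Big)\in[1,3/2).
\]
We call \emph{critical} the three cases $a=a_0$; $a=1/\kappa<1$; and $\os=1/2$ with $a<1$.

\begin{theorem}\label{thm:minimax}
For every class $\Pc$ there are $c,C>0$ such that, for $n$ large enough,
\[
c\,n^{-\rho}\le\inf_{\check f_n}\sup_{\Pc}\E\|\check f_n-f\|\le C\lambda_n\,n^{-\rho},
\]
where $\lambda_n=(\log n)^{3/2}$ in the critical cases and $\lambda_n=1$ otherwise. If $a>a_0$, the minimax quadratic risk on $\Pc$ is of order $n^{-\gamma}$.
\end{theorem}

The upper bounds are attained by a linear estimator, and they only use the term $\ell=1$ in the definition of $\tau(k)$. We do not determine the exact power of the logarithm in the critical cases.

Formula \eqref{eq:rho} combines three obstructions. The first is the sampling error of independent data. The second comes from rare long stays in one small region. It is familiar for $\beta$-mixing sequences (see Doukhan, Massart and Rio (1994) \cite{DMR94}, and Deb and Mukherjee (2024) \cite{DM24} for the corresponding exponent in empirical process bounds). The third gives the term in $1/s_*$ and comes from the metric nature of $\tau$-mixing. Moving mass over a short distance, in the least regular direction, costs little in Kantorovich distance. Such a displacement can therefore persist for a long time.

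\begin{example}
Let $d=1$ and $s=1$. The rate $n^{-2/3}$ is attainable for $a>1$ if $s$ is known. An adaptive estimator attains it for $a>5/3$, and cannot if $a<5/3$. For $d=1$ and $s<1/2$, the two thresholds are $(2s+3)/(4s+2)$ and $3/2$. In this last case, summability of $\tau(k)$ is not enough even when $s$ is known.

Let now $d=2$ and $a=3/5$. The regularities $\bs=(2,2)$ and $\bs=(4/3,4)$ both have $\os=1$, hence the same rate for independent data. Their exponents $\rho$ are $1/4$ and $4/17$.
\end{example}

\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the parameters in the statement being proved.

\subsection{Preliminaries}

We use two facts from \cite{DP05} and \cite[Chapter 5]{book}.
\begin{itemize}
\item[(C1)] If $Z^*$ has the law of $Z$ and is independent of $\G$, then $\tau(\G,Z)\le\E\sum_i|Z_i-Z_i^*|$.
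\item[(C2)] If $U$ is uniform on $[0,1]$ and independent of $\G\vee\sigma(Z)$, there is such a $Z^*$, measurable with respect to $\G\vee\sigma(Z,U)$, for which equality holds.
\end{itemize}

Fix a symmetric matrix $M\ge\mathrm{Id}$ and write $D=D_M$. Let $w_1\le\dots\le w_d\le1$ be the eigenvalues of $M^{-1}$. We use orthonormal coordinates $x=(x_1,x')$ along the corresponding eigenvectors. Let $V_M$ be the space of real functions of $L^2$ whose Fourier transform vanishes outside $\mathcal E_M$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sup}
\|g\|_\infty\le\sqrt D\,\|g\|\quad(g\in V_M),\qquad \|\Pi_M\mu\|=\sup_{g\in V_M,\,\|g\|\le1}\mu g .
\end{equation}

Tile $\R^d$ by closed boxes $Q$ with sides $w_1,\dots,w_d$. Let $g\in V_M$ with $\|g\|\le D^{-1/2}$, and put $z_Q=\max_Q(|g|+w_1|\nabla g|)$. There is $C_0\ge1$, depending only on $d$, such that
\begin{equation}\label{eq:PP}
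\sum_Qz_Q^2\le C_0^2 .
\end{equation}
Indeed, $G(y)=g(M^{-1}y)$ has its spectrum in the unit ball and $\|G\|\le1$, so its norm in $H^{d+1}(\R^d)$ is bounded. Moreover $w_1|\nabla g(M^{-1}y)|\le|\nabla G(y)|$. It remains to apply the embedding $H^{d+1}\subset C^1$ on each unit cube and to sum.

For $\delta\in(0,1]$, let $I=\{Q:\ z_Q\delta>w_1\}$. Let $N_Q$ be the box obtained by enlarging $Q$ by $2z_Q\delta$ on every side. We define
\[
\Omega=\Omega_{g,\delta}=2\max_{Q\in I}z_Q\one_{N_Q},
\]
with $\Omega=0$ if $I$ is empty. The next lemma says that $g$ is $\delta^{-1}$-Lipschitz up to the error $\Omega$, and that this error is small in $L^1$ however large $1/w_1$ is.

\begin{lemma}\label{lem:env}
For all $x,y\in\R^d$,
\begin{equation}\label{eq:env}
|g(y)-g(x)|\le\frac{|y-x|}\delta+\Omega(x).
\end{equation}
Moreover $\Omega\le2C_0$, $\Omega=0$ if $\delta\le w_1/C_0$, and
\begin{equation}\label{eq:L1}
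\int\Omega\le C\delta\prod_{j\ge2}(w_j\vee\delta)\le C\delta .
\end{equation}
\end{lemma}

\begin{proof}
Among the boxes meeting the segment $[x,y]$, let $Q$ maximize $z_Q$. Then
\[
|g(y)-g(x)|\le\min\big(2z_Q,\ z_Q|y-x|/w_1\big).
\]
This is at most $|y-x|/\delta$ if $Q\notin I$, or if $|y-x|\ge2z_Q\delta$. In the remaining case $Q\in I$ and $x\in N_Q$, so $2z_Q\le\Omega(x)$. This proves \eqref{eq:env}. The next two claims follow from $z_Q\le C_0$.

For $Q\in I$, the first side of $N_Q$ has length $w_1+4z_Q\delta\le5z_Q\delta$. Its $j$-th side has length at most $C(w_j\vee\delta)$. Hence $\int\Omega\le2\sum_{Q\in I}z_Q|N_Q|\le C\delta\prod_{j\ge2}(w_j\vee\delta)\sum_Qz_Q^2$, and \eqref{eq:PP} gives \eqref{eq:L1}.
\end{proof}

\begin{lemma}\label{lem:transport}
Consider the two following situations.
\begin{itemize}
\item[(a)] Condition $(\mathrm H_\eta)$ holds, $M\ge\mathrm{Id}$ is arbitrary, and $\nu=\eta$.
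\item[(b)] $f\in\Sob(\mathrm{Id},\bs,L)$, $M=\mathrm{diag}(r^{-1/s_1},\dots,r^{-1/s_d})$ for some $r\in(0,1]$, and $\nu=\kappa$.
\end{itemize}
In both of them, for all $g$ and $\delta$ as above,
\begin{equation}\label{eq:POmega}
P\Omega\le C\delta^\nu .
\end{equation}
Consequently, for every probability measure $\mu$, with $W=W(\mu,P)$ and $\theta=\nu/(1+\nu)$,
\begin{equation}\label{eq:transport}
\|\Pi_M(\mu-P)\|\le C\sqrt D\,\min\big(W/w_1,\ W^\theta,\ 1\big).
\end{equation}
In situation (b) with $\os=1/2$, one must either multiply $C$ by $\sqrt{\log(2/w_1)}$ or replace $\nu$ by any smaller positive number.
\end{lemma}

\begin{proof}
Under $(\mathrm H_\eta)$(i), Lemma \ref{lem:env} and H\"older's inequality give $P\Omega\le R\|\Omega\|_{p/(p-1)}\le C\delta^{1-1/p}$.

Under $(\mathrm H_\eta)$(ii), write $f=f'+f''$ with $\Fo f'=\one_{|u_1|\le1/\delta}\Fo f$. Then $\|f''\|\le C\delta^s$, so
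\[
\int\Omega|f''|\le\|\Omega\|\,\|f''\|\le C\delta^{1/2+s}\le C\delta^\eta .
\]
Let $F(x')=\sup_{x_1}|f'(x_1,x')|$. By Fourier inversion in $x_1$, the Cauchy--Schwarz inequality and Plancherel's identity,
\[
\int F(x')^2\dd x'\le CR^2\int_{|u_1|\le1/\delta}(1+|u_1|)^{-2s}\dd u_1\le C\delta^{2\eta-2}.
\]
For $Q\in I$, the box $N_Q$ has length at most $5z_Q\delta$ in the first direction, and a cross-section of bounded measure. Thus $\int_{N_Q}|f'|\le Cz_Q\delta\cdot\delta^{\eta-1}$. By \eqref{eq:PP}, $\int\Omega|f'|\le C\delta^\eta$.

In situation (b) we may order the indices so that $s_1=s_*$, and assume $\delta>w_1/C_0$. Then $w_j=w_1^{s_*/s_j}$ gives $w_j\vee\delta\le C\delta^{s_*/s_j}$. With $v=\delta^{s_*/\os}$, Lemma \ref{lem:env} yields $\int\Omega+\int\Omega^2\le Cv$. Let $\Lambda(u)=\sum_j(1+|u_j|)^{2s_j}$, and note that $|\{\Lambda\le t^2\}|\le2^dt^{1/\os}$ for all $t>0$. Take $t=v^{-\os}$ and write $f=f'+f''$ with $\Fo f'=\one_{\Lambda\le t^2}\Fo f$. Then $\|f''\|\le Cv^{\os}$ and
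\[
\|f'\|_\infty^2\le C\int_{\Lambda\le t^2}\frac{\dd u}{\Lambda(u)}\le C\sum_{i\ge0:\ 2^i\le2t}2^{i(1/\os-2)} .
\]
The last sum is at most $Cv^{2\os-1}$, $C\log(2/\delta)$ or $C$, according as $\os<1/2$, $\os=1/2$ or $\os>1/2$. Since $P\Omega\le Cv\|f'\|_\infty+C\sqrt v\,\|f''\|$ and $v^{\min(1,\os+1/2)}=\delta^\kappa$, we get \eqref{eq:POmega}, with the stated modification if $\os=1/2$.

Finally, integrate \eqref{eq:env} against an optimal coupling in which $x$ has law $P$ and $y$ has law $\mu$. This gives $(\mu-P)g\le W/\delta+P\Omega$. The choice $\delta=w_1/C_0$ yields the bound $C_0W/w_1$. If $0<W\le1$, the choice $\delta=W^{1/(1+\nu)}$ yields $CW^\theta$. The bound $(\mu-P)g\le2$ always holds, and it also covers the case $W>1$. Taking the supremum over $g$ in \eqref{eq:sup} proves \eqref{eq:transport}.
\end{proof}

Let $W_{i,k}$ be the Kantorovich distance between $P$ and the conditional law of $X_i$ given $\G_{i-k}$. We write $W_k=W_{0,k}$, so that $\E W_k\le\tau(k)$. Let $\mathcal K_n$ be the set of powers of two in $[1,n]$.

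\begin{lemma}\label{lem:mart}
Let $\psi$ be a bounded measurable map from $\R^d$ to a separable Hilbert space. Set $Y_i=\psi(X_i)-\E\psi(X_i)$, $Z_k=\|\E(Y_0|\G_{-k})\|$ and $\overline Y=n^{-1}\sum_{i=1}^nY_i$. Then
\begin{equation}\label{eq:mart2}
\big(\E\|\overline Y\|^2\big)^{1/2}\le\Big(\frac{\E\|Y_0\|^2}n\Big)^{1/2}+C\sum_{k\in\mathcal K_n}\Big(\frac kn\,\E Z_k^2\Big)^{1/2},
\end{equation}
and for any $t_k\in[0,\infty]$,
\begin{equation}\label{eq:mart1}
\E\|\overline Y\|\le\Big(\frac{\E\|Y_0\|^2}n\Big)^{1/2}+C\sum_{k\in\mathcal K_n}\Big\{\Big(\frac kn\,\E\big[Z_k^2\one_{W_k\le t_k}\big]\Big)^{1/2}+\E\big[Z_k\one_{W_k>t_k}\big]\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_{i,k}=\E(Y_i|\G_{i-k})$ and $k^*=\max\mathcal K_n>n/2$. We have
\[
Y_i=(Y_i-U_{i,1})+\sum_{k\in\mathcal K_n,\ k<k^*}\big(U_{i,k}-\E(U_{i,k}|\G_{i-2k})\big)+U_{i,k^*}.
\]
The variables $Y_i-U_{i,1}$ are orthogonal, which gives the first term in both bounds.

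Fix $k<k^*$, and let each $U_i$ be square integrable and $\G_{i-k}$-measurable. The variables $U_i-\E(U_i|\G_{i-2k})$ with indices at distance at least $k$ are orthogonal. So their average over $1\le i\le n$ has second moment at most $(2k/n)\max_i\E\|U_i\|^2$. For \eqref{eq:mart2}, apply this to $U_i=U_{i,k}$. For \eqref{eq:mart1}, apply it to $U_i=U_{i,k}\one_{W_{i,k}\le t_k}$, and bound the complementary part by the triangle inequality. The average of the $U_{i,k^*}$ is bounded by the triangle inequality as well, since $k^*/n>1/2$.
\end{proof}

In the situations of Lemma \ref{lem:transport}, we shall take $\psi(x)=D^{-1/2}\Pi_M\delta_x$. Then $\|\psi\|\le1$ and
\begin{equation}\label{eq:Z}
Z_k\le C\min\big(W_k/w_1,\ W_k^\theta,\ 1\big),\qquad\E Z_k^2\le C\tau(k)^{\min(2\theta,1)}.
\end{equation}
The second bound follows from Jensen's inequality if $\theta\le1/2$, and from $\min(W_k^{2\theta},1)\le W_k$ otherwise. Let $\overline P_n$ be the empirical measure of $X_1,\dots,X_n$. If $\tau(k)\le Tk^{-a}$, then \eqref{eq:mart2} gives
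\begin{equation}\label{eq:var}
\E\|\Pi_M(\overline P_n-P)\|^2\le C\frac Dn\qquad\text{whenever }a\min(2\theta,1)>1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:oracle}}

We are in situation (a) of Lemma \ref{lem:transport}. Here $\theta=\eta/(1+\eta)\le1/2$, and the assumption $a>a(\eta)$ reads $a\theta>1/2$.

\subsubsection{Variance in a single direction}

Choose $t\in(0,1)$ such that $(1-t)a\theta>1/2$. We claim that, for $g\in V_M$ with $\|g\|\le1$,
\begin{equation}\label{eq:weak}
\E\big[(\overline P_\ell g-Pg)^2\big]\le C\frac{D_M^{1-t/2}}\ell .
\end{equation}
Apply Lemma \ref{lem:mart} to $\psi=g$. By \eqref{eq:sup}, $Pg^2\le\|f\|\,\|g\|_\infty\|g\|\le RD_M^{1/2}$. This bounds $\E Y_0^2$ and $\E Z_k^2$. By \eqref{eq:transport} and Jensen's inequality, we also have $\E Z_k^2\le CD_Mk^{-2a\theta}$. The geometric mean of these two bounds, with weights $t$ and $1-t$, is $CD_M^{1-t/2}k^{-2(1-t)a\theta}$. The series in \eqref{eq:mart2} converges, and \eqref{eq:weak} follows.

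\subsubsection{The good event}

Enlarge the probability space with independent uniform variables $U_1,\dots,U_K$. Apply (C2) to the blocks in turn. At step $b$, take for $\G$ the $\sigma$-algebra generated by $U_1,\dots,U_{b-1}$ and the $X_i$ with $i\le N+(2b-2)\ell$. The uniform variables do not change the $\tau$ coefficient. We obtain starred blocks which are i.i.d., distributed as $(X_1,\dots,X_\ell)$, and independent of $\G_N$. Let $P_b^*$ be their empirical measures. The average $\Delta_b$ of $|X_i-X_i^*|$ over block $b$ satisfies $\E\Delta_b\le\tau(\ell)$.

Put $\eps_0=1/24$, $D_0=(\log n)^{4/t}$ and $\delta=c_1n^{-1/(2\eta)}$. The constant $c_1\in(0,1]$ is chosen so that the right-hand side of \eqref{eq:POmega} is at most $\eps_0/(64\sqrt n)$.

Condition on $\G_N$, and fix $M_1,M_2\in\Mc_n$ with $\tilde f_{M_1}\ne\tilde f_{M_2}$. Write $D_i=D_{M_i}$. Let $g$ be the difference $\tilde f_{M_1}-\tilde f_{M_2}$ divided by its norm, and set $g_1=\Pi_{M_1}g$ and $g_2=g-g_1$. Then $g_i\in V_{M_i}$ and $\|g_i\|\le1$. Let $\Omega_i$ be the function associated with $D_i^{-1/2}g_i$, $M_i$ and $\delta$. By \eqref{eq:env} with $x=X^*_j$ and $y=X_j$,
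\begin{equation}\label{eq:block}
|(P_b-P)g_i|\le|(P_b^*-P)g_i|+\sqrt{D_i}\Big(\frac{\Delta_b}\delta+P_b^*\Omega_i\Big).
\end{equation}
Call block $b$ \emph{spoiled} for $(M_1,M_2)$ if, for $i=1$ or $i=2$,
\[
|(P_b^*-P)g_i|>\eps_0\sqrt{\frac{D_i+D_0}n}\qquad\text{or}\qquad P_b^*\Omega_i>\frac{\eps_0}{\sqrt n}.
\]
By \eqref{eq:weak}, the first event has probability at most $C(n/\ell)D_0^{-t/2}\le C/\log n$, which is less than $1/64$ for large $n$. By Markov's inequality and \eqref{eq:POmega}, the second has probability at most $1/64$. Given $\G_N$, the blocks are thus spoiled independently, each with probability at most $1/16$. By Hoeffding's inequality, at least $K/4$ of them are spoiled with probability at most $\exp(-9K/128)\le n^{-5d^2}$.

The entries of a matrix of $\Mc_n$ are bounded by its determinant. So $\Mc_n$ has at most $n^{2d^2}$ elements for large $n$. Let $G_n$ be the event on which both of the following hold:
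\begin{itemize}
\item for every pair, fewer than $K/4$ blocks are spoiled;
\item fewer than $K/4$ blocks satisfy $\Delta_b>\eps_0\delta/\sqrt n$.
\end{itemize}
A union bound, and Markov's inequality for the second condition, give
\[
\PP(G_n^c)\le\frac1n+\frac{4\sqrt n\,\tau(\ell)}{\eps_0\delta}\le\frac1n+C(\log n)^an^{a(\eta)-a}.
\]
On $G_n$, for each pair, \eqref{eq:block} shows that more than half of the blocks satisfy $|(P_b-P)g|\le6\eps_0\sqrt{(D_1+D_2+D_0)/n}$. Therefore, on $G_n$ and for all $M,M'\in\Mc_n$,
\begin{equation}\label{eq:med}
\Big|\med_b\,(P_b-P)(\tilde f_M-\tilde f_{M'})\Big|\le\frac14\|\tilde f_M-\tilde f_{M'}\|\sqrt{\frac{D_M+D_{M'}+D_0}n}.
\end{equation}

\subsubsection{End of the proof of Theorem \ref{thm:oracle}}

Let $\Rc(M)=\|\tilde f_M-f\|^2+D_M/n$, and let $M^*$ minimize $\Rc$ on $\Mc_n$. Replacing each $P_b$ by $P$ in $\Gamma(M,M')$ gives $\Rc(M)-\Rc(M')$. By \eqref{eq:med} and $2xy\le x^2+y^2$, we get on $G_n$
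\[
\big|\Gamma(M,M')-\Rc(M)+\Rc(M')\big|\le\frac{\Rc(M)+\Rc(M')}2+\frac{D_0}{4n}.
\]
It follows that
\[
\frac{\Rc(\hat M)-3\Rc(M^*)}2-\frac{D_0}{4n}\le\Gamma(\hat M,M^*)\le\max_{M'}\Gamma(M^*,M')\le\Rc(M^*)+\frac{D_0}{4n},
\]
so that $\Rc(\hat M)\le5\Rc(M^*)+D_0/n$ on $G_n$.

If $\log n\ge R^2$, the projection defining $\tilde f_M$ does not increase the distance to $f$. By \eqref{eq:var},
\[
\E\Rc(M^*)\le\min_{M\in\Mc_n}\Big(\|f-\Pi_Mf\|^2+C\frac{D_M}n\Big).
\]

Let $B\in\mathcal B$. By John's theorem, $B\subset\mathcal E_{M_0}\subset\sqrt d\,B$ for a symmetric matrix $M_0$. Then $M_0\ge\mathrm{Id}$ and $\det M_0\le C|B|$. If $\det M_0>n$, the choice $M=\mathrm{Id}$ bounds the minimum above by $R^2+C\le C|B|/n$. Otherwise, round the entries of $(d+1)M_0$ to obtain a symmetric integer matrix $M=(d+1)M_0+\Theta$ with $|\Theta|\le d/2$. Then $\mathrm{Id}\le M\le(2d+1)M_0$, so $M\in\Mc_n$ and $D_M\le C|B|$. Moreover $M^{-1}M_0=((d+1)\mathrm{Id}+M_0^{-1}\Theta)^{-1}$ has norm at most $1$. Hence $B\subset\mathcal E_M$ and $\|f-\Pi_Mf\|\le\|f-\Pi_Bf\|$.

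This proves the bound on $G_n$. On $G_n^c$ we use $\|\hat f_n-f\|^2\le2\log n+2R^2$, and \eqref{eq:oracle} follows. \qed

\subsection{Proof of Theorem \ref{thm:up}}

If $a\le a_1$, the bound follows from $\|\hat f_n\|^2\le\log n$. Let $a>a_1$. The class $\Sob(A,\bs,L)$ satisfies $(\mathrm H_\eta)$(ii) with $s=s_*$, and then $a(\eta)=a_1$. If $s_*=1/2$, we take $s$ slightly smaller, so that $a(\eta)$ is arbitrarily close to $a_1$.

Let $r=n^{-\gamma/2}$, and let $B$ be the image by $A$ of $\prod_j[-r^{-1/s_j},r^{-1/s_j}]$. For large $n$ we have $B\in\mathcal B$, $\|f-\Pi_Bf\|^2\le Cr^2$ and $|B|/n\le Cr^2$. Theorem \ref{thm:oracle} concludes. \qed

\subsection{Proof of the upper bounds in Theorem \ref{thm:minimax}}

Replacing $X_i$ by ${}^tAX_i$ multiplies the risks by a constant, and changes the coefficients $\tau(k)$ by bounded factors. From now on we therefore take $A=\mathrm{Id}$ and $s_1=s_*$. We write
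\[
\sigma=\frac1\gamma=1+\frac1{2\os},\qquad\sigma'=\frac\kappa{s_*}=\min\Big(\frac1{\os},\sigma\Big).
\]

Let $r=n^{-\rho}$, take $M$ as in situation (b) of Lemma \ref{lem:transport}, and consider the estimator $\Pi_M\overline P_n$. Here $D=r^{-1/\os}$, $w_1=r^{1/s_*}$ and $\theta=\kappa/(1+\kappa)$. The bias satisfies $\|f-\Pi_Mf\|\le Cr$.

If $a>a_0$, then $a\min(2\theta,1)>1$. This remains true after a small decrease of $\kappa$, which takes care of $\os=1/2$. By \eqref{eq:var}, the quadratic risk is at most $C(r^2+D/n)\le Cn^{-\gamma}$.

Let now $a\le a_0$. Since $r^\sigma\sqrt D=r$ and $n^{-1/2}\le r^\sigma$, it suffices to show that the sum in \eqref{eq:mart1} is at most $C\lambda_nr^\sigma$. Denote by $b_k$ the infimum over $t_k$ of its $k$-th term. By \eqref{eq:Z}, with $t_k=0$, $t_k=\infty$ and $t_k=nk^{-1-a}$ respectively,
\begin{align}
b_k&\le Ck^{-a}/w_1,\label{eq:b1}\\
b_k&\le C(k/n)^{1/2}\,k^{-a\min(\theta,1/2)},\label{eq:b2}\\
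b_k&\le C(k/n)^{1-\theta}\,k^{-a\theta}\qquad\text{if }\theta\ge1/2.\label{eq:b3}
\end{align}
For \eqref{eq:b3} we used $W^{2\theta}\one_{W\le t}\le t^{2\theta-1}W$ and $W^\theta\one_{W>t}\le t^{\theta-1}W$. We first treat the non-critical values, in three cases.

\emph{Case $\kappa<1$.} Then $\theta<1/2$, $\sigma'=\sigma$ and $a<a_0=1/(2\theta)<1/\kappa$. Formula \eqref{eq:rho} gives $r^\sigma=n^{-a\theta}$. The bounds \eqref{eq:b2} increase geometrically along $\mathcal K_n$, and their sum is at most $Cn^{-a\theta}$.

\emph{Case $\kappa\ge1$ and $1/\kappa<a<1$.} Then $r^\sigma=n^{-a/(1+a)}$. Let $k_0=n^{1/(1+a)}$. For $k\le k_0$ we use \eqref{eq:b2}, which increases geometrically. For $k>k_0$ we use \eqref{eq:b3}, which decreases geometrically because $\theta(1+a)>1$. At $k_0$, both bounds equal $Cn^{-a/(1+a)}$.

\emph{Case $\kappa\ge1$ and $a<1/\kappa$.} Let $k_1=nr^{\sigma-\sigma'}$. Formula \eqref{eq:rho} is equivalent to $k_1^{-a}=r^\sigma w_1$. For $k\le k_1$ we use \eqref{eq:b3}, which now increases geometrically. For $k>k_1$ we use \eqref{eq:b1}, which decreases geometrically. At $k_1$, the bound \eqref{eq:b1} equals $Cr^\sigma$. So does \eqref{eq:b3}, because $r^{\sigma'}=w_1^\kappa$ and $\kappa(1-\theta)=\theta$.

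If $a=a_0$ or $a=1/\kappa<1$, the first two cases apply, except that some geometric sums become sums of $O(\log n)$ equal terms. If $\os=1/2$, the constant in \eqref{eq:Z} is multiplied by $O(\sqrt{\log n})$. This accounts for $\lambda_n$. \qed

\subsection{Proofs of the lower bounds}

\subsubsection{Preliminaries}

We keep $A=\mathrm{Id}$ and $s_1=s_*$. Let $\|g\|_{\bs}^2=\sum_j\int|\Fo g(u)|^2(1+|u_j|)^{2s_j}\dd u$. Let $\zeta$ be a smooth density supported in $(0,1)$, and put $\zeta_h=h^{-1}\zeta(\cdot/h)$. For $h_1,\dots,h_d\in(0,1]$, a change of variables gives
\begin{equation}\label{eq:scale}
\|\zeta_{h_1}\otimes\dots\otimes\zeta_{h_d}\|_{\bs}\le C(h_1\cdots h_d)^{-1/2}\max_jh_j^{-s_j}.
\end{equation}
By dilating a fixed density, we find a smooth compactly supported density $f_0$, equal to a constant $c_0>0$ on $[0,1]^d$, such that $\|f_0\|_{\bs}$ and $\|f_0\|_{(1,\dots,1)}$ are at most $\sqrt L/2$.

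All our dependent sequences come from one construction. Let $f^0$ and $q$ be compactly supported densities with $f^0\ge mq$, where $m\in(0,1]$. Let $(q_y)$ be a measurable family of densities and $\pi$ a law for the index $y$. Assume that variables with densities $q$ and $q_y$ can be written as measurable functions of $y$ and of a common random input, in such a way that they are at distance at most $\Delta$. Put $f^y=f^0+m(q_y-q)$.

\begin{lemma}\label{lem:switch}
For $p\in(0,1/2]$ and real $k\ge1$, there is a stationary sequence with marginal density $(1-p)f^0+p\int f^y\pi(\dd y)$ such that
\[
\tau(j)\le2pm\Delta(1-1/k)^j\le C_a\,pm\Delta\,k^aj^{-a}\qquad(j\ge1),
\]
and such that the density of $(X_1,\dots,X_n)$ is at least
\[
(1-p)(1-p/k)^{n-1}(f^0)^{\otimes n}+p(1-1/k)^{n-1}\int(f^y)^{\otimes n}\pi(\dd y).
\]
\end{lemma}

\begin{proof}
Let $(S_i)$ be the following stationary Markov chain. At each step it keeps its value with probability $1-1/k$, and is otherwise drawn afresh. A fresh value is a distinguished state $0$ with probability $1-p$, and has law $\pi$ with probability $p$.

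Let $X_i=\Phi(S_i,U_i)$, where the $U_i$ are i.i.d.\ and independent of the chain, and $\Phi$ is defined as follows. With probability $1-m$, the input $U_i$ produces a point with density $(f^0-mq)/(1-m)$, the same in all states. With probability $m$, it produces the point with density $q$ in state $0$, and the coupled point with density $q_y$ in state $y$. Thus $\Phi(0,U_i)$ has density $f^0$, $\Phi(y,U_i)$ has density $f^y$, and $\E|\Phi(S_0,U_0)-\Phi(0,U_0)|\le pm\Delta$.

Define $(X_i^*)_{i\ge1}$ by replacing $S_0$ with an independent copy and keeping all the randomness used after time $0$. This sequence is independent of $\G_0$ and has the law of $(X_i)_{i\ge1}$. The two chains agree after the first fresh draw, so $\E|X_i-X_i^*|\le2pm\Delta(1-1/k)^i$. By (C1) this gives the first bound on $\tau(j)$. The second holds because $x^ae^{-x}$ is bounded.

The lower bound on the joint density comes from two disjoint events: the chain stays at $0$ from time $1$ to time $n$; or $S_1\ne0$ and no fresh draw occurs at times $2,\dots,n$.
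\end{proof}

\subsubsection{Proof of the lower bound in Theorem \ref{thm:minimax}}

By \eqref{eq:rho}, $n^{-\rho}$ is the largest of three values of $r$, defined by
\[
r^{2\sigma}=\frac1n,\qquad r^{(1+a)\sigma}=\frac1{n^a},\qquad r^{(1+a)\sigma-a\sigma'+1/s_*}=\frac1{n^a}.
\]
We show that each of them is a lower bound, up to a constant. In each case put $w_j=r^{1/s_j}$, $v=\prod_jw_j=r^{1/\os}$ and $\chi=\zeta_{w_1}\otimes\dots\otimes\zeta_{w_d}$. Then $\|r^\sigma\chi\|$ is of order $r$, and $\|r^\sigma\chi\|_{\bs}\le C$ by \eqref{eq:scale}. Below, $c_2>0$ is a small constant.

\emph{First value.} This is the classical bound for i.i.d.\ data. Place in $[0,1]^d$ a number $J\asymp1/v$ of disjoint boxes with sides $w_j$. Let $\psi_1,\dots,\psi_J$ be rescaled copies, supported in these boxes, of a fixed nonzero smooth function with zero integral. For $\omega\in\{0,1\}^J$ let $g_\omega=c_2r\sum_i\omega_i\psi_i$. For an integer $l\ge\max_js_j$ we have $\|g_\omega\|+w_j^l\|\partial_j^lg_\omega\|\le Cc_2r$, which implies $\|g_\omega\|_{\bs}\le Cc_2$. So $f_0+g_\omega\in\Sob(\mathrm{Id},\bs,L)$. The Kullback divergence between the corresponding $n$-sample and that of $f_0$ is at most $Cc_2^2nr^2\le Cc_2^2J$. The Varshamov--Gilbert bound and Fano's method \cite[Lemma 2.9 and Theorem 2.5]{T09} give a risk at least $cr$.

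\emph{A two-point bound.} Apply Lemma \ref{lem:switch} with a single index $y$ and $k=\max(1,pn)$. If $k=1$, the sequence is i.i.d. In all cases it satisfies $\tau(j)\le Tj^{-a}$ provided
\begin{equation}\label{eq:cond}
C_a\,m\Delta\,p^{1+a}n^a\le T .
\end{equation}
Its marginal density is $f^1=f^0+pm(q_y-q)$. Since $p/k\le1/n$, the density of the sample is at least $\frac16(f^0)^{\otimes n}$. Compare this sequence with the i.i.d.\ sequence of density $f^0$. By the triangle inequality, the two risks of any estimator add up to at least $\|f^1-f^0\|/6$.

\emph{Second value.} Take $f^0=q=f_0$, $m=1$, $q_y=\chi$ and $p=c_2r^\sigma$, with $\Delta$ the diameter of the support of $f_0$. For small $c_2$, condition \eqref{eq:cond} holds and $f^1=(1-p)f_0+p\chi$ belongs to the class. Finally $\|f^1-f^0\|\ge cr$ for large $n$.

\emph{Third value.} Take $q=\chi$, and let $q_y$ be its translate by $w_1$ in the first direction, so that $\Delta=w_1$. Let $m=c_2r^{\sigma'}$ and $p=r^{\sigma-\sigma'}/2$. If $\os\ge1/2$, then $m=c_2v$ and $f^0=f_0$ satisfies $f^0\ge mq$. If $\os<1/2$, then $m=c_2r^\sigma$ and we take $f^0=(1-m)f_0+mq$. In both cases $pm=c_2r^\sigma/2$, so $f^0$ and $f^1$ belong to the class for small $c_2$. The densities $q$ and $q_y$ have disjoint supports, hence $\|f^1-f^0\|\ge cr$. By the choice of $r$, $m\Delta p^{1+a}n^a\le c_2$, which gives \eqref{eq:cond}.

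The lower bound $cn^{-\gamma}$ for the quadratic risk follows from the first value and Jensen's inequality. \qed

\subsubsection{Proof of Theorem \ref{thm:low}}

Let $\eta=\min(1,s_*+1/2)$, so that $a_1=a(\eta)$. Fix $t>0$ with $t<\eta-1/2$ and $t\le\eps/(2d+2)$. Let $\bs'=(t,1,\dots,1)$. Its exponent in \eqref{eq:par} is
\begin{equation}\label{eq:gp}
\gamma'=\frac{2t}{1+(d+1)t}>2t\Big(1-\frac\eps2\Big).
\end{equation}
With a small constant $c_2>0$, put
\[
h=n^{-(1-\eps/2)},\qquad\delta=h^{(1/2+t)/\eta},\qquad m=c_2h^{1/2+t}=c_2\delta^\eta .
\]
Note that $h/\delta\to0$. Let $\pi$ have density $\zeta_\delta$, and define
\[
q_y=\zeta_h(\cdot-y)\otimes\zeta\otimes\dots\otimes\zeta,\qquad q=\int q_y\,\pi(\dd y).
\]
These densities can be coupled at distance at most $\Delta=\delta$, by changing only the shift $y$. Since $q$ is also a mixture of translates of $\zeta_\delta\otimes\zeta\otimes\dots\otimes\zeta$, we have
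\[
\|q\|_\infty\le C/\delta,\qquad\|q\|\le C\delta^{-1/2},\qquad\|q\|_{\bs}\le C\delta^{-1/2-s_*}.
\]
If $\eta=1$, take $f^0=f_0$, which is at least $mq$ for small $c_2$ and large $n$. If $\eta<1$, take $f^0=(1-m)f_0+mq$. In both cases $f^0\in\Sob(\mathrm{Id},\bs,L)$.

By \eqref{eq:scale}, $\|mq_y\|_{\bs'}\le Cc_2$, and the same holds for the mixture $mq$. Hence every $f^y=f^0+m(q_y-q)$ belongs to $\Sob(\mathrm{Id},\bs',L)$. Moreover, for large $n$,
\[
\|f^y-f^0\|\ge m\big(\|q_y\|-\|q\|\big)\ge2c_3h^t
\]
with a constant $c_3>0$. By \eqref{eq:gp}, $h^{2t}$ is larger than $n^{-\gamma'}$ by a positive power of $n$. As $(\check f_n)$ is adaptive for independent data, Markov's inequality shows that, for large $n$ and uniformly in $y$, an i.i.d.\ sample from $f^y$ satisfies $\|\check f_n-f^y\|\le c_3h^t$ with probability at least $1/2$. On this event,
\[
\|\check f_n-f^0\|\ge c_3h^t\ge n^{-\eps}.
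\]

Now apply Lemma \ref{lem:switch} with $k=n$ and $p=c_4\min(1,n^{a_1-a-\eps})$. The marginal density of the sequence is exactly $f^0$. Since $a_1\le3/2$,
\[
m\Delta\le h^{(1/2+t)(1+1/\eta)}\le h^{a_1}\le n^{-a_1+\eps}.
\]
So $\tau(j)\le Tj^{-a}$ for small $c_4$, and the law of the sequence belongs to $\Pc$. The density of the sample is at least $(p/3)\int(f^y)^{\otimes n}\pi(\dd y)$. Therefore $\PP(\|\check f_n-f^0\|\ge n^{-\eps})\ge p/6$. The bound on the quadratic risk follows. \qed

\subsubsection{Proof of Corollary \ref{cor:two}}

If $s_*\ge1/2$, then $a_1+\gamma=1+\gamma<2$. If $s_*<1/2$, then $\os\le s_*$ gives $a_1+\gamma\le3/2$. So for $a\ge2$, Theorem \ref{thm:up} gives the rate $n^{-\gamma}$ on every class.

Conversely, every class $\Pc$ contains the i.i.d.\ sequences. An estimator with the stated property is thus adaptive for independent data. If $a<2$, choose $\bs$ with $s_*\ge1/2$ and $\gamma>(a-1)_+$. Theorem \ref{thm:low}, with $\eps$ small, shows that its risk on this class is not $O(n^{-\gamma})$. \qed

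{\small
\begin{thebibliography}{99}

\bibitem{ADD} Ammous, S., Dedecker, J. and Duval, C. (2023). Adaptive directional estimator of the density in $\R^d$ for independent and mixing sequences. arXiv:2305.13572.

\bibitem{A84} Andrews, D.~W.~K. (1984). Non-strong mixing autoregressive processes. \emph{J. Appl. Probab.}, 21:930--934.

\bibitem{BK17} Bertin, K. and Klutchnikoff, N. (2017). Pointwise adaptive estimation of the marginal density of a weakly dependent process. \emph{J. Statist. Plann. Inference}, 187:115--129.

\bibitem{BM19} Blanchet, J. and Murthy, K. (2019). Quantifying distributional model risk via optimal transport. \emph{Math. Oper. Res.}, 44:565--600.

\bibitem{CL13} Comte, F. and Lacour, C. (2013). Anisotropic adaptive kernel deconvolution. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 49:569--609.

\bibitem{CM02} Comte, F. and Merlev\`ede, F. (2002). Adaptive estimation of the stationary density of discrete and continuous time mixing processes. \emph{ESAIM Probab. Stat.}, 6:211--238.

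\bibitem{DM24} Deb, N. and Mukherjee, D. (2024). Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978.

\bibitem{book} Dedecker, J., Doukhan, P., Lang, G., Le\'on, J.~R., Louhichi, S. and Prieur, C. (2007). \emph{Weak Dependence: With Examples and Applications}. Lecture Notes in Statistics 190. Springer.

\bibitem{DP05} Dedecker, J. and Prieur, C. (2005). New dependence coefficients. Examples and applications to statistics. \emph{Probab. Theory Related Fields}, 132:203--236.

\bibitem{DMR94} Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 30:63--82.

\bibitem{GW10} Gannaz, I. and Wintenberger, O. (2010). Adaptive density estimation under weak dependence. \emph{ESAIM Probab. Stat.}, 14:151--172.

\bibitem{GL11} Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.}, 39:1608--1632.

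\bibitem{HI90} Hasminskii, R. and Ibragimov, I. (1990). On density estimation in the view of Kolmogorov's ideas in approximation theory. \emph{Ann. Statist.}, 18:999--1010.

\bibitem{LL20} Lecu\'e, G. and Lerasle, M. (2020). Robust machine learning by median-of-means: theory and practice. \emph{Ann. Statist.}, 48:906--931.

\bibitem{L09} Lerasle, M. (2009). Adaptive density estimation of stationary $\beta$-mixing and $\tau$-mixing processes. \emph{Math. Methods Statist.}, 18:59--83.

\bibitem{L11} Lerasle, M. (2011). Optimal model selection for density estimation of stationary data under various mixing conditions. \emph{Ann. Statist.}, 39:1852--1877.

\bibitem{LO11} Lerasle, M. and Oliveira, R.~I. (2011). Robust empirical mean estimators. arXiv:1112.3914.

\bibitem{LT26} Lovas, A. and Tukora, M. (2026). Robust nonparametric methods for $\alpha$-mixing sequences via median-of-means. arXiv:2610.15974.

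\bibitem{LM20} Lugosi, G. and Mendelson, S. (2020). Risk minimization by median-of-means tournaments. \emph{J. Eur. Math. Soc.}, 22:925--965.

\bibitem{M75} McLeish, D.~L. (1975). A maximal inequality and dependent strong laws. \emph{Ann. Probab.}, 3:829--839.

\bibitem{PU05} Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle for stationary sequences. \emph{Ann. Probab.}, 33:798--815.

\bibitem{TV98} Tribouley, K. and Viennet, G. (1998). $L_p$ adaptive density estimation in a $\beta$ mixing framework. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 34:179--208.

\bibitem{T09} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem{V97} Viennet, G. (1997). Inequalities for absolutely regular sequences: application to density estimation. \emph{Probab. Theory Related Fields}, 107:467--492.

\end{thebibliography}
}

\end{document}
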